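\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\newcommand\Cx{\mathbb{C}}
\newcommand\bA{\mathbb{A}}
\newcommand\oT{\mathbf{T}}
\newcommand\oL{\mathbf{L}}
\newcommand\oR{\mathbf{R}}
\newcommand\cT{\mathcal{T}}
\newcommand\cS{\mathcal{S}}
\newcommand\cG{\mathcal{G}}
\newcommand\cD{\mathcal{D}}
\newcommand\fX{\mathfrak{X}}
\newcommand\sO{\mathscr{O}}
\newcommand\sA{\mathscr{A}}
\newcommand\sB{\mathscr{B}}
\newcommand\sF{\mathscr{F}}
\renewcommand\H{\mathrm{H}}
\newcommand\Alg{\mathrm{Alg}}
\newcommand\Hub{\mathrm{Hub}}
\newcommand\An{\mathrm{AnRing}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\map{\mathrm{map}}
\newcommand\Spec{\mathrm{Spec}\,}
\newcommand\an{\mathrm{an}}
\newcommand\ten{\otimes}
\newcommand\by{\times}
\newcommand\co{\colon\thinspace}
\newcommand\kos{/\!\!/}
\newcommand\vp{\varpi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
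\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We determine the geometric envelopes on which derived complex analytic geometry and derived rigid analytic geometry are built. In the complex setting, analytic rings in Lurie's sense are exactly differential graded algebras with entire functional calculus, with no finiteness or coherence conditions. Over any non-Archimedean field, they are derived Huber pairs carrying a calculus of restricted power series. In characteristic $0$, this gives differential graded models for derived rigid analytic spaces without assuming overconvergence or partial properness.
\end{abstract}

\title{Geometric envelopes and differential graded models in derived analytic geometry}
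\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

In this paper, we identify the algebraic objects underlying the derived analytic geometry of Lurie \cite{DAG5,DAG9} and of Porta and Yu \cite{PY}. In those theories, the structure sheaf specifies a space of $X$-valued functions for every smooth Stein or affinoid space $X$, compatibly with products and \'etale pullbacks. We refer to such a system of spaces as an analytic ring; these are derived versions of the rings considered by Dubuc and Taubin \cite{DT}. The finitely presented analytic rings form the opposite of Lurie's geometric envelope, which is defined by a universal property (see also \cite{Mac}). We describe the envelope explicitly in both the complex and the non-Archimedean settings.

Pridham \cite{Pri} proposed working instead with differential graded (dg) algebras whose degree $0$ part has entire functional calculus (EFC). These are far better suited to Poisson structures and quantisation, and are also the objects used in \cite{TV}. He compared mapping spaces into derived Stein spaces with finitely embeddable truncation, and constructed derived complex analytic spaces from coherent sheaves of EFC-DGAs. Comparisons with bornological algebras, under global finiteness conditions, appear in \cite{BKK}. Two problems remained, both visible in \cite[Remark 4.6]{Pri}. The first is whether the two notions of ring actually agree, that is, whether compact EFC-DGAs give the geometric envelope. The second is that the non-Archimedean model of \cite{Pri} requires overconvergent functions, so does not apply to general rigid analytic spaces.

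Our main results resolve both problems. Theorem \ref{mainthm} shows that complex analytic rings are equivalent to simplicial EFC-algebras, and hence to EFC-DGAs. Thus the operations indexed by open Stein subsets of $\Cx^n$, together with all their higher coherences, exist uniquely on every EFC-DGA. Over a non-Archimedean field $K$ of any characteristic, the same theorem identifies analytic rings with those simplicial algebras $A$ for the theory of restricted power series over $K^{\circ}$ for which $A$ is an integrally closed union of path components of $A\ten_{K^{\circ}}K$. In other words, a derived form of Huber's pairs \cite{Huber} is forced by the universal property. Theorem \ref{dgthm} gives a dg model for these whenever $K$ has characteristic $0$, and in particular for $p$-adic fields. Theorem \ref{toposthm} extends the comparison to arbitrary $\infty$-topoi, and Corollary \ref{spacecor} then describes derived analytic spaces as ordinary analytic spaces equipped with sheaves of such algebras.

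Because arbitrary analytic rings have no coherence properties, we cannot follow \cite{Pri} in comparing cotangent complexes along Postnikov towers. Instead, we show that an analytic ring is determined by its values on products of lines or discs. The corresponding theorem for $\mathcal{C}^{\infty}$-rings is due to Carchedi and Steffens \cite{CS,Ste}, and we adopt their strategy of writing manifolds as retracts of tubular neighbourhoods. That argument depends on every open subset of $\mathbb{R}^n$ being the non-vanishing locus of a function, which has no holomorphic analogue. Our substitute is Proposition \ref{tubeprop}: however thin a neighbourhood of a closed submanifold of $\Cx^N$ may be at infinity, it contains the preimage of a polydisc under a single entire map vanishing on the submanifold. For affinoids, the difficulty is instead that power-bounded functions do not commute with base change, and we handle this with the localisation of \S\ref{hubsn}. A different use of integral structures, to construct formal models, can be found in \cite{Ant}.

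We prove no new quantisation theorems here, and in positive characteristic our models are simplicial rather than differential graded.

\tableofcontents

\section{Algebras with functional calculus}

\subsection{Two Lawvere theories}

We will treat the following two settings simultaneously.

In the \emph{complex setting}, we put $K=k=\Cx$ and $\vp=1$. We let $\cT$ be the category of complex manifolds admitting a closed embedding in some $\Cx^N$, or equivalently of Stein manifolds of bounded dimension, and we put $\bA=\Cx$. A morphism is admissible if it is a local biholomorphism. This is the pregeometry of \cite[Definition 4.4.1]{DAG5}.

In the \emph{non-Archimedean setting}, $K$ is a field complete for a non-trivial non-Archimedean absolute value, $k=K^{\circ}$ is its valuation ring, and $\vp\in k$ satisfies $0<|\vp|<1$. We let $\cT$ be the category of smooth affinoid spaces over $K$, and $\bA$ the closed unit disc. A morphism is admissible if it is \'etale.

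In both settings, every object of $\cT$ has a closed embedding in some $\bA^N$. Coverings are generated by jointly surjective families of admissible morphisms, required to be finite in the non-Archimedean setting. For any analytic space $X$, write $\sO^+(X):=\Hom(X,\bA)$. Then $\sO(X)=\sO^+(X)[\vp^{-1}]$ for $X\in\cT$.

\begin{definition}
Let $\oT\subset\cT$ be the full subcategory on the objects $\bA^n$. Let $\Alg$ be the $\infty$-category of functors from $\oT$ to the $\infty$-category $\cS$ of spaces which preserve finite products. We refer to its objects as $\oT$-algebras.
\end{definition}

By \cite[5.5.9.3]{HTT}, this is the $\infty$-category of simplicial algebras for the Lawvere theory $\oT$. The free algebra $\oT[x_1,\ldots,x_n]=\sO^+(\bA^n)$ is the ring of entire functions in the complex setting, and the ring $k\langle x_1,\ldots,x_n\rangle$ of restricted power series in the non-Archimedean setting. The initial algebra is $k$.

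In both rings, $f(x,z)-f(y,z)$ is uniquely divisible by $x-y$, so $\oT$ is a Fermat theory. In particular, the quotient of a discrete $\oT$-algebra by any ideal is a $\oT$-algebra, and for any set $S$ of variables we have
\begin{equation}\label{fermat}
\oT[S,x]=\oT[S]\oplus x\,\oT[S,x],\qquad\text{with $x$ a non-zero-divisor.}
\end{equation}

Every $\oT$-algebra $A$ has an underlying simplicial commutative $k$-algebra, and an underlying space $A(\bA)$; we denote both by $A$. These forgetful functors are conservative, and preserve limits and sifted colimits. We write $\odot$ for pushouts in $\Alg$, and $\ten$ for derived tensor products of the underlying rings. For $f\in B$, we write $B\kos f:=B\odot_{\oT[x]}k$, where $x$ maps to $f$ and to $0$.

\subsection{Pushouts}

\begin{definition}
Say that a morphism $B\to C$ in $\Alg$ is \emph{algebraic} if the map $D\ten_BC\to D\odot_BC$ is an equivalence for every morphism $B\to D$ in $\Alg$.
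\end{definition}

\begin{lemma}\label{alglemma}
\begin{enumerate}
\item It suffices to check this condition for the algebras $D=B\odot\oT[y_1,\ldots,y_n]$.
\item Algebraic morphisms are closed under pushouts and transfinite compositions.
\item Given $B\to C\to E$ with $B\to C$ and $B\to E$ algebraic, the morphism $C\to E$ is algebraic.
\end{enumerate}
\end{lemma}
\begin{proof}
Both sides preserve sifted colimits in $D$, and the algebras in (1) generate $\Alg_{B/}$ under sifted colimits. This gives (1), while (2) follows by pasting pushout squares and passing to filtered colimits. For (3), we may assume by (1) that $D=D'\odot_BC$ for some $B\to D'$. Then
\[
D\ten_CE\simeq D'\ten_BC\ten_CE\simeq D'\odot_BE\simeq D\odot_CE.\qedhere
\]
\end{proof}

Set $E_0:=\oT[x]$, with augmentation $x\mapsto 0$, and set $E_{n+1}:=k\odot_{E_n}k$. Thus $E_n$ corepresents the functor $A\mapsto\Omega^nA$ of loops based at $0$. The following is a form of the unramifiedness property studied in \cite[\S 11]{DAG9} and \cite{PY}.

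\begin{proposition}\label{surjprop}
Any morphism $B\to C$ in $\Alg$ which is surjective on $\pi_0$ is a transfinite composition of pushouts of the maps $E_n\to k$, and is algebraic.
\end{proposition}
\begin{proof}
The small object argument gives a factorisation $B\to B'\to C$ in which the first map has the stated form and the second has the right lifting property with respect to all $E_n\to k$. The lifting property says that all homotopy groups of the fibre of $B'\to C$ over $0$ vanish. Since $B'\to C$ is surjective on $\pi_0$, it is an equivalence.

It remains to show that each $E_n\to k$ is algebraic. For $n=0$, this follows from Lemma \ref{alglemma}(1), since \eqref{fermat} gives $\oT[x,y]\ten_{\oT[x]}k\simeq\oT[y]$. If $E_n\to k$ is algebraic, then so is its pushout $k\to E_{n+1}$. Applying Lemma \ref{alglemma}(3) to $k\to E_{n+1}\to k$ completes the induction.
\end{proof}

In particular, the complex underlying $B\kos f$ is the Koszul complex of $f$.

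\subsection{Huber algebras}\label{hubsn}

\begin{definition}
Say that $A\in\Alg$ is \emph{$\vp$-regular} if $\vp\co A\to A$ is a monomorphism of spaces; equivalently, $\vp$ acts injectively on $\pi_0A$ and bijectively on $\pi_iA$ for $i>0$. Say that $A$ is a \emph{Huber algebra} if in addition $\pi_0A$ is integrally closed in $\pi_0A[\vp^{-1}]$. Let $\Hub\subset\Alg$ be the full subcategory of Huber algebras.

Say that $B\to C$ is a \emph{modification} if $B[\vp^{-1}]\to C[\vp^{-1}]$ is an equivalence which identifies the integral closures of the images of $\pi_0B$ and $\pi_0C$.
\end{definition}

Thus $A$ is $\vp$-regular precisely when it is a union of path components of $A[\vp^{-1}]$. The algebras $\sO^+(X)$ for $X\in\cT$ are Huber. Modifications have the two-out-of-three property and are stable under filtered colimits, and a modification between Huber algebras is an equivalence.

In the complex setting, we have $\Hub=\Alg$ and every modification is an equivalence. For the rest of this subsection, we therefore work in the non-Archimedean setting.

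For $n\ge 1$ and variables $a=(a_1,\ldots,a_n)$, put
\[
P_n(a,x):=x^n+\sum_{i=1}^na_ix^{n-i},\qquad Q_n(a,y):=y^n+\sum_{i=1}^n\vp^ia_iy^{n-i},
\]
so that $Q_n(a,\vp x)=\vp^nP_n(a,x)$.

\begin{lemma}\label{Qlemma}
A $\vp$-regular algebra $A$ is Huber if and only if, for all $n$, every solution $(a,y)$ of $Q_n=0$ in $\pi_0A$ has $y\in\vp\pi_0A$.
\end{lemma}
\begin{proof}
The condition says that every element of $\vp^{-1}\pi_0A$ integral over $\pi_0A$ lies in $\pi_0A$. If it holds and $x\in\vp^{-m}\pi_0A$ is integral, with $m\ge1$, then $\vp^{m-1}x\in\pi_0A$, and we conclude by induction on $m$. The converse is immediate.
\end{proof}

\begin{proposition}\label{hubprop}
The inclusion $\Hub\subset\Alg$ has a left adjoint, which sends modifications to equivalences.
\end{proposition}
\begin{proof}
Consider the morphisms
\[
w_0\co\oT[x]\kos\vp x\to k,\qquad w_n\co\oT[a,y]\kos Q_n\to\oT[a,x]\kos P_n\quad(n\ge1),
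\]
given by $x\mapsto0$ and by $y\mapsto\vp x$ respectively. An algebra $A$ is $w_0$-local if and only if the fibre of $\vp\co A\to A$ is contractible, which means that $A$ is $\vp$-regular. In that case, the fibres over $0$ of $P_n$ and $\vp^nP_n$ agree, so $\map(w_n,A)$ is the pullback of the monomorphism $\vp\co A\to A$ along the coordinate $y$. By Lemma \ref{Qlemma}, the objects local for all the $w_n$ are thus exactly the Huber algebras, and the left adjoint exists.

Let $\mathcal{W}$ be the class of algebraic morphisms which are integral on $\pi_0$ and become equivalences on inverting $\vp$. It consists of modifications, and is closed under pushouts and transfinite compositions. By Proposition \ref{surjprop}, it contains $w_0$, and it contains the codiagonal $C\odot_BC\to C$ of each of its members.

We claim that $w_n\in\mathcal{W}$ for $n\ge1$. For any further variables $z$, Weierstrass division by the monic polynomial $P_n$ gives
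\[
\oT[a,z,x]\kos P_n\simeq\oT[a,z][x]/(P_n),
\]
which is free over $\oT[a,z]$ on $1,x,\ldots,x^{n-1}$. By Lemma \ref{alglemma}(1), the target of $w_n$ is therefore algebraic over $\oT[a]$. The same holds for the source, so $w_n$ is algebraic by Lemma \ref{alglemma}(3). These descriptions also show that $w_n$ is finite and becomes an isomorphism on inverting $\vp$, proving the claim.

By the small object argument, the unit of the localisation is a transfinite composition of pushouts of the $w_n$ and their iterated codiagonals. It is therefore a modification. The left adjoint thus sends modifications to modifications between Huber algebras, and these are equivalences.
\end{proof}

\section{Analytic rings}

\begin{definition}
An \emph{analytic ring} is a functor $F\co\cT\to\cS$ which preserves finite products and pullbacks along admissible morphisms. We write $\An$ for the $\infty$-category of analytic rings.

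For $A\in\Alg$, let $A^{\sharp}\co\cT\to\cS$ be its right Kan extension along $\oT\subset\cT$, so
\[
A^{\sharp}(X)=\map_{\Alg}(\sO^+(X),A),\qquad A^{\sharp}|_{\oT}\simeq A.
\]
\end{definition}

An analytic ring sends any admissible monomorphism $V\to X$ to a monomorphism, because $V=V\by_XV$.

\subsection{Transverse intersections}

\begin{lemma}\label{torlemma}
Let $Z\to M$ be a closed embedding in $\cT$, and let $h\co Y\to M$ be a morphism in $\cT$ transverse to it. Then
\[
\sO(Y)\ten_{\sO(M)}\sO(Z)\simeq\sO(Y\by_MZ).
\]
\end{lemma}
\begin{proof}
Locally, $Z$ is cut out by a regular sequence, which pulls back to a regular sequence on $Y$. Thus the higher Tor sheaves of $\sO_Y$ and $\sO_Z$ vanish. In the non-Archimedean setting, the rings are Noetherian and we can check the statement at maximal ideals of $\sO(Y)$, so this suffices.

In the complex setting, we use Forster's theorem \cite[\S4]{For} that a coherent sheaf on a finite-dimensional Stein space is generated by finitely many global sections whenever its stalks need a bounded number of generators. This allows us to construct inductively a resolution $\sF_{\bullet}\to\sO_Z$ on $M$ by free sheaves of finite rank. Indeed, at each stage, a stalk of the kernel is the sum of a syzygy module of a Koszul complex and a free module, both having a bounded number of generators.

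By Cartan's Theorem B, $\Gamma(M,\sF_{\bullet})$ is a free resolution of $\sO(Z)$, so the derived tensor product is $\Gamma(Y,h^*\sF_{\bullet})$. Since $h^*\sF_{\bullet}$ resolves $\sO_{Y\by_MZ}$, a second application of Theorem B completes the proof.
\end{proof}

\begin{proposition}\label{transprop}
The functor $\sO^+\co\cT^{\mathrm{op}}\to\Hub$ sends finite products to coproducts, and transverse pullbacks to pushouts. In particular, $A^{\sharp}$ is an analytic ring for every Huber algebra $A$.
\end{proposition}
\begin{proof}
For any closed embedding $Z\to M$ in $\cT$, the map $\sO(M)\to\sO(Z)$ is surjective and the map $\sO^+(M)\to\sO^+(Z)$ is integral. In the non-Archimedean setting, the latter holds because finite maps of affinoid algebras are integral on power-bounded elements \cite[Theorem 6.3.5/1]{BGR}.

First consider a pullback as in Lemma \ref{torlemma}, and let $R\subset\sO^+(Z)$ be the image of $\sO^+(M)$. Then $R\to\sO^+(Z)$ is a modification. By Proposition \ref{surjprop}, we have
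\[
\sO^+(Y)\odot_{\sO^+(M)}R\simeq\sO^+(Y)\ten_{\sO^+(M)}R.
\]
The map from this algebra to $\sO^+(Y\by_MZ)$ is also a modification, by Lemma \ref{torlemma} and integrality for the closed embedding $Y\by_MZ\to Y$. Proposition \ref{hubprop} now shows that our square is sent to a pushout in $\Hub$.

For products, note that $\sO^+$ sends the point to the initial object, and sends $\bA^m\by\bA^n$ to a coproduct. Take closed embeddings $X\subset\bA^m$ and $Y\subset\bA^n$. Applying the first case to the projection $\bA^m\by\bA^n\to\bA^m$ shows that $\sO^+(X\by\bA^n)$ is the coproduct of $\sO^+(X)$ and $\sO^+(\bA^n)$. Applying it again to $X\by\bA^n\to\bA^n$ shows that $\sO^+(X\by Y)$ is the coproduct of $\sO^+(X)$ and $\sO^+(Y)$.

Finally, a transverse pullback $X\by_ZY$ is the pullback of the closed embedding $Z\to Z\by Z$ along the transverse map $X\by Y\to Z\by Z$, so the general case follows.
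\end{proof}

\begin{remark}
We have avoided the flatness of local biholomorphisms asserted in \cite[Lemma 1.1]{Pri}, because it fails without some boundedness hypothesis. Take
\[
Y=\coprod_{n\ge2}\Cx\by\Spec\Cx[u,w]/(u,w)^n,
\]
with coordinate $z$ on $\Cx$, and let $X\subset Y$ be given by $|z|<1$. Let $s\in\sO(X)$ have $n$th component $\sum_{i<n}(\log(2-z))^iu^iw^{n-1-i}$, so $us=0$. If $\sO(Y)\to\sO(X)$ were flat, then $s$ would be an $\sO(X)$-linear combination of some $r$ elements of $\sO(Y)$ killed by $u$. For $n>r$, the $n$ functions $(\log(2-z))^i$ would then span a space of dimension at most $r$ over the field of meromorphic functions on $\Cx$. Monodromy around $z=2$ shows that they are linearly independent.
\end{remark}

\subsection{Tubular neighbourhoods}

The following is a variant of the gap series used classically to construct proper holomorphic maps.

\begin{lemma}\label{gaplemma}
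For any non-decreasing function $\rho\co[0,\infty)\to(0,\infty)$, there are entire functions $\phi_0,\phi_1,\phi_2$ on $\Cx$ with $\max_b|\phi_b(t)|\ge\rho(|t|)$ for all $t$.
\end{lemma}
\begin{proof}
Choose positive integers $n_1,n_2,\ldots$ successively so that
\[
\Bigl(1-\frac1{2p}\Bigr)^{n_p}\le2^{-p},\qquad
\Bigl(1+\frac1{2p}\Bigr)^{n_p}\ge\rho\Bigl(p+\frac32\Bigr)+1+\sum_{q<p}\Bigl(p+\frac32\Bigr)^{n_q}.
\]
For $b=0,1$, let $\phi_b(t)$ be the sum of the terms $(t/p)^{n_p}$ over all $p\equiv b\pmod 2$. These series converge locally uniformly by the first inequality.

On the annulus $p+\frac12\le|t|\le p+\frac32$, the terms of index at least $p+2$ have total modulus at most $1$. The second inequality then gives $|\phi_b(t)|\ge\rho(|t|)$ for $b\equiv p\pmod 2$. These annuli cover the region $|t|\ge\frac32$, and we take $\phi_2$ to be the constant $\rho(\frac32)$.
\end{proof}

\begin{proposition}\label{tubeprop}
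Let $X\subset\bA^N$ be a closed embedding in $\cT$, with $N\ge1$. Then there exist a disc $\Delta\subset\bA$ in $\cT$ centred on $0$ and a morphism $g\co\bA^N\to\bA^l$ vanishing on $X$, such that the inclusion of $X$ in $U:=g^{-1}(\Delta^l)$ has a retraction.
\end{proposition}
\begin{proof}
Choose generators $f=(f_1,\ldots,f_m)$ in $\sO^+(\bA^N)$ for the ideal sheaf of $X$. In the complex setting, these exist as in the proof of Lemma \ref{torlemma}.

In the complex setting, the Docquier--Grauert theorem \cite{DG} gives an open neighbourhood $V$ of $X$ with a holomorphic retraction $V\to X$. Using maximum norms, put
\[
\epsilon(s):=\inf\bigl(\{1\}\cup\{\|f(z)\|:\ \|z\|\le s,\ z\notin V\}\bigr).
\]
This is non-increasing in $s$, and is positive by compactness. Apply Lemma \ref{gaplemma} with $\rho=1/\epsilon$, and let $g$ have components $f_j(z)\phi_b(z_i)$, for all $i,j,b$. Then $g$ vanishes on $X$, and $\|g(z)\|\ge1$ for all $z\notin V$. Taking $\Delta$ to be the open unit disc, we have $X\subset U\subset V$, as required.

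In the non-Archimedean setting, we use Newton's method, in the manner of Kiehl and Elkik \cite{Kie,Elk}. Write $I=(f)\subset K\langle x_1,\ldots,x_N\rangle$, and let $J$ be the Jacobian matrix of $f$. Since $X$ is smooth, the map $d\co I/I^2\to\sO(X)^N$ is split injective. Lifting a splitting gives an $N\by m$ matrix $G$ over $K\langle x\rangle$ such that
\[
f-JGf=\sum_{i,j}q_{ij}f_if_j
\]
for some $q_{ij}\in K\langle x\rangle^m$. Choose $e\ge0$ such that $\vp^eG$ and all $\vp^eq_{ij}$ have entries in $k\langle x\rangle$. Put $g=f$, and let $\Delta$ be the closed disc of radius $|\vp|^{2e+1}$. Since $U$ is reduced, $\sO(U)$ is complete for the supremum norm.

Suppose that $y\in\sO^+(U)^N$ satisfies $\|f(y)\|\le|\vp|^s$ with $s\ge2e+1$, and put $y':=y-G(y)f(y)$. Then $\|y'-y\|\le|\vp|^{s-e}$, and Taylor expansion gives
\[
\|f(y')\|\le\max(|\vp|^{2s-e},|\vp|^{2s-2e})\le|\vp|^{s+1}.
\]
Starting from $y=x$, the iterates therefore converge to a solution of $f=0$ in $\sO^+(U)^N$, giving a morphism $U\to X$. All the iterates agree with $x$ on $X$, so this is a retraction.
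\end{proof}

\begin{lemma}\label{retractlemma}
In the notation of Proposition \ref{tubeprop}, the space $F(X)$ is a retract, naturally in $F\in\An$, of the fibre $\Phi(F)$ of $F(g)\co F(\bA^N)\to F(\bA^l)$ over $0$.
\end{lemma}
\begin{proof}
Since $\Delta^l\to\bA^l$ is admissible, $U$ lies in $\cT$ and $F(U)\simeq F(\bA^N)\by_{F(\bA^l)}F(\Delta^l)$. The origin lies in $\Delta^l$, so $\Phi(F)$ is also the fibre of $F(U)\to F(\Delta^l)$ over $0$. As $g$ vanishes on $X$, the map $F(X)\to F(U)$ factors naturally through this fibre. Applying the retraction $U\to X$ gives natural maps
\[
F(X)\to\Phi(F)\to F(U)\to F(X)
\]
whose composite is the identity.
\end{proof}

\subsection{The geometric envelope}

Recall from \cite[\S3.4]{DAG5} that the geometric envelope $\cT\to\cG$ is universal among functors which preserve finite products and admissible pullbacks, and whose target is idempotent complete and has finite limits.

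\begin{theorem}\label{mainthm}
Restriction to $\oT$ gives an equivalence of $\infty$-categories
\[
\An\simeq\Hub,
\]
with inverse $A\mapsto A^{\sharp}$. Every analytic ring preserves all transverse pullbacks. The geometric envelope of $\cT$ is the opposite of the $\infty$-category of compact objects of $\Hub$, via $X\mapsto\sO^+(X)$.

In particular, complex analytic rings are equivalent to simplicial EFC-algebras.
\end{theorem}
\begin{proof}
We first check that $A:=F|_{\oT}$ is a Huber algebra for every analytic ring $F$. There is only something to prove in the non-Archimedean setting. There, $\vp\co\bA\to\bA$ is an admissible monomorphism, so $A$ is $\vp$-regular.

Let $W\subset\bA^{n+1}$ be the pullback of $\vp^n\co\bA\to\bA$ along $Q_n$, so $W=\{|Q_n|\le|\vp|^n\}$. Since $F$ preserves this pullback, any solution $(a,y)$ of $Q_n=0$ in $\pi_0A$ lifts to $F(W)$. At a point of $\bA^{n+1}$ with $|y|>|\vp|$, we have $|Q_n|=|y|^n>|\vp|^n$. The coordinate $y\co W\to\bA$ therefore factors through $\vp\co\bA\to\bA$. Thus $y\in\vp\pi_0A$, and $A$ is Huber by Lemma \ref{Qlemma}.

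By Proposition \ref{transprop}, restriction and right Kan extension now give an adjunction between $\An$ and $\Hub$, and the counit $A^{\sharp}|_{\oT}\to A$ is an equivalence. The unit $F\to(F|_{\oT})^{\sharp}$ is a morphism of analytic rings which is an equivalence on $\oT$. It therefore induces an equivalence on each of the fibres $\Phi$ of Lemma \ref{retractlemma}. Retracts of equivalences are equivalences, so the unit is an equivalence on every $X\in\cT$. The statement about transverse pullbacks follows from Proposition \ref{transprop}.

Finally, the universal property of $\cG$ identifies $\An$ with the $\infty$-category $\mathrm{Ind}(\cG^{\mathrm{op}})$ of left exact functors $\cG\to\cS$. Since $\cG$ is idempotent complete, $\cG^{\mathrm{op}}$ is the subcategory of compact objects. The image of $X\in\cT$ corepresents $F\mapsto F(X)$, so corresponds to $\sO^+(X)$.
\end{proof}

\section{Differential graded models}

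In the complex setting, normalisation gives an equivalence between $\Alg$ and the $\infty$-category of non-negatively graded EFC-DGAs localised at quasi-isomorphisms; see \cite[Proposition 2.13]{Pri}, which rests on \cite{CR,Nui}. Theorem \ref{mainthm} thus shows that compact EFC-DGAs give the geometric envelope.

That comparison requires a Fermat theory over $\mathbb{Q}$, so does not apply to restricted power series over $\mathbb{Z}_p$. In this section, we work in the non-Archimedean setting with $K$ of characteristic $0$ and arbitrary residue characteristic. Tensor products of dg algebras and modules are underived unless we say otherwise.

\subsection{Tate differential graded algebras}

\begin{definition}
A \emph{Tate DGA} is a non-negatively graded commutative dg $K$-algebra $(A,\delta)$, together with
\begin{itemize}
\item a $k$-subalgebra $A_0^+\subset A_0$ with $\delta A_1\subset A_0^+$ and $A_0^+[\vp^{-1}]=A_0$, and
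\item a discrete $\oT$-algebra structure on $A_0^+$ extending its $k$-algebra structure.
\end{itemize}
We write $A^+\subset A$ for the subcomplex obtained by replacing $A_0$ with $A_0^+$, so $\H_0A^+\subset\H_0A$. A morphism of Tate DGAs is a \emph{weak equivalence} if it is a quasi-isomorphism on the complexes $A^+$. Say that $A$ is \emph{Huber} if $\H_0A^+$ is integrally closed in $\H_0A$.
\end{definition}

The category of Tate DGAs is locally presentable, with limits and filtered colimits computed on the complexes $A^+$. Let $S_n$ (for $n\ge0$) corepresent the $n$-cycles of $A^+$, and let $D_{n+1}$ corepresent $A_{n+1}$.

Given an $n$-cycle $z$ of $A^+$, write $A[v]$ for the dg $K$-algebra obtained by freely adjoining an element $v$ with $\delta v=z$. Write $A\langle v\rangle$ for the pushout of $A\leftarrow S_n\to D_{n+1}$ in Tate DGAs. The next lemma shows that the two agree up to a harmless shrinking around the zero locus, an idea taken from \cite[Proposition 3.11]{Pri}.

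\begin{lemma}\label{celllemma}
The map $A[v]\to A\langle v\rangle$ is a quasi-isomorphism, and the map $A_0^+\to\H_0A\langle v\rangle^+$ is surjective.
\end{lemma}
\begin{proof}
For $n\ge1$, we have $A\langle v\rangle=A[v]$, with the same part in degree $0$.

For $n=0$, each element $z/\vp^m=\delta(v/\vp^m)$ has to lie in $A\langle v\rangle_0^+$. Write $A_0^+\langle x\rangle$ for the coproduct of $A_0^+$ and $\oT[x]$ in discrete $\oT$-algebras, and set
\[
R:=\varinjlim_mA_0^+\langle x_m\rangle/(\vp^mx_m-z),\qquad x_m\mapsto\vp x_{m+1}.
\]
Comparing universal properties, we have $A\langle v\rangle=A[v]\ten_{A_0}R[\vp^{-1}]$, and $A\langle v\rangle_0^+$ is the image of $R$ in $R[\vp^{-1}]$. All the $x_m$ are boundaries, and $R$ is generated by the image of $A_0^+$ modulo these elements, which gives the second statement.

We claim that $A_0\to R[\vp^{-1}]$ is flat, and is an isomorphism modulo $z$. Writing $A_0^+$ as a filtered colimit of finitely presented discrete $\oT$-algebras reduces this to the corresponding statement for the maps
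\[
C\to C\langle x\rangle/(\vp^mx-z),
\]
with $C$ an affinoid algebra. These are Weierstrass localisations, so are flat \cite[\S7.3.2]{BGR}, and they are visibly isomorphisms modulo $z$. Since $z$ annihilates $\H_*A[v]$, the claim gives
\[
\H_*A\langle v\rangle\cong\H_*A[v]\ten_{A_0}R[\vp^{-1}]\cong\H_*A[v].\qedhere
\]
\end{proof}

\begin{proposition}\label{modelprop}
There is a combinatorial model structure on Tate DGAs with the weak equivalences above, in which fibrations are the morphisms surjective in strictly positive degrees. It has generating cofibrations $k\to S_0$ and $S_n\to D_{n+1}$, where $k$ denotes the initial object $(K,k)$.
\end{proposition}
\begin{proof}
We transfer the projective model structure on non-negatively graded complexes of $k$-modules along $A\mapsto A^+$, using \cite[Theorem 11.3.2]{Hir}. Since weak equivalences are closed under filtered colimits, it suffices to show that each map $A\to A\sqcup D_{n+1}$ is a weak equivalence.

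For $n\ge1$, the target is $A[z,v]$ with $\delta v=z$, and the statement holds because $K$ has characteristic $0$.

For $n=0$, the target is $A'\langle v\rangle$, where $A'=A\ten_{A_0}A_0^+\langle x\rangle[\vp^{-1}]$ and $\delta v=x$. Choose a presentation $A_0^+=\oT[S]/I$. Tensoring \eqref{fermat} over $\oT[S]$ with $A_0^+$ shows that
\[
0\to A_0^+\langle x\rangle\xrightarrow{x}A_0^+\langle x\rangle\to A_0^+\to0
\]
is a split exact sequence of $A_0^+$-modules. Thus $A\to A'[v]$ is a quasi-isomorphism. By Lemma \ref{celllemma}, so is $A\to A'\langle v\rangle$. The same lemma shows that $A_0^+$ surjects onto $\H_0A'\langle v\rangle^+$, since $x$ is a boundary. The map is therefore a weak equivalence.
\end{proof}

\subsection{Comparison with simplicial algebras}

Let $\cD$ be the $\infty$-category of Tate DGAs localised at weak equivalences.

\begin{theorem}\label{dgthm}
The $\infty$-category $\cD$ is equivalent to that of $\vp$-regular $\oT$-algebras, with homotopy groups corresponding to $\H_*A^+$. Consequently, analytic rings over $K$ are equivalent to Huber Tate DGAs localised at weak equivalences.
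\end{theorem}
\begin{proof}
The free algebras $\oT[x_1,\ldots,x_n]$ give cofibrant Tate DGAs, compatibly with coproducts. By \cite[5.5.8.15]{HTT}, this assignment extends to a colimit-preserving functor $\oL\co\Alg\to\cD$. Its right adjoint $\oR$ has underlying space $\map_{\cD}(S_0,A)$, with homotopy groups $\H_*A^+$. Thus $\oR$ is conservative and takes $\vp$-regular values. By the triangle identities, it suffices to show that the unit $\eta_B\co B\to\oR\oL B$ is an equivalence whenever $B$ is $\vp$-regular.

Write $u$ for the forgetful functor from $\cD$ to the $\infty$-category of connective commutative dg $K$-algebras. As $K$ has characteristic $0$, we identify the latter with simplicial commutative $K$-algebras. The functor $B\mapsto B[\vp^{-1}]$ on $\Alg$ preserves sifted colimits, so is left Kan extended from the finitely generated free algebras, where it agrees with $u\oL$. This gives a natural transformation
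\[
\theta_B\co B[\vp^{-1}]\to u\oL B.
\]
We will show for all $B$ that $\theta_B$ is an equivalence and that $\pi_0\eta_B$ is surjective.

Both statements hold for free algebras $\oT[S]$, and are stable under filtered colimits. By Proposition \ref{surjprop}, any $B$ can be obtained from a free algebra by a transfinite composition of pushouts of the maps $E_n\to k$. It therefore suffices to show that the statements pass from $B$ to $B':=B\odot_{E_n}k$.

By induction on $n$, the cofibration $S_n\to D_{n+1}$ is a model for $\oL E_n\to\oL k$. If $A$ is a cofibrant model for $\oL B$, then $A\langle v\rangle$ is thus a model for $\oL B'$. Surjectivity of $\pi_0\eta_{B'}$ now follows from Lemma \ref{celllemma}.

That lemma also identifies $uA\langle v\rangle$ with the derived tensor product of $uA$ and $K$ over $K[z]$, for $z$ of degree $n$. This holds in particular for $A=S_n$. Pasting the two squares, we see that $u\oL$ sends the square defining $B'$ to a pushout. So does $(-)[\vp^{-1}]$, by Proposition \ref{surjprop}. Hence $\theta_{B'}$ is an equivalence whenever $\theta_B$ and $\theta_{E_n}$ are. Taking $B=k$ shows inductively that each $\theta_{E_n}$ is an equivalence, and the general case follows.

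On underlying spaces, the composites
\[
B\to B[\vp^{-1}]\xrightarrow{\theta_B}u\oL B,\qquad B\xrightarrow{\eta_B}\oR\oL B\to u\oL B
\]
agree by the Yoneda lemma, since both fix $x$ when $B=\oT[x]$. If $B$ is $\vp$-regular, then $B$ and $\oR\oL B$ are therefore both unions of path components of $u\oL B$. As $\pi_0\eta_B$ is surjective, $\eta_B$ is an equivalence. The last statement follows from Theorem \ref{mainthm}.
\end{proof}

\section{Comparison with structured topoi}

We now return to both settings, with no restriction on the characteristic.

\subsection{Truncations}

\begin{lemma}\label{trunclemma}
For $A\in\Hub$ and $F=A^{\sharp}$, the natural map $\pi_0F\to(\pi_0A)^{\sharp}$ is an isomorphism, so $\pi_0F$ is an analytic ring. Moreover, for every admissible morphism $V\to X$ in $\cT$, we have
\[
F(V)\simeq F(X)\by_{\pi_0F(X)}\pi_0F(V).
\]
\end{lemma}
\begin{proof}
The algebra $\pi_0A$ is Huber, so $F_0:=(\pi_0A)^{\sharp}$ is an analytic ring, with values in sets. In the notation of Lemma \ref{retractlemma}, the map $\pi_0\Phi(F)\to\Phi(F_0)$ is surjective, so its retract $\pi_0F(X)\to F_0(X)$ is surjective. For injectivity, note that $\pi_0F(X)\to\pi_0F(U)$ has a retraction, while $\pi_0F(U)\to\pi_0F(\bA^N)=F_0(\bA^N)$ is injective because $U\to\bA^N$ is an admissible monomorphism.

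For the second statement, the diagonal $V\to V\by_XV$ is an admissible monomorphism, so $F(V)\to F(X)$ has discrete fibres. Let $\Sigma$ be the fibre over a point $x$, with its action of $\Gamma:=\pi_1(F(X),x)$. Both $F$ and $\pi_0F$ preserve the pullback $V\by_XV$, so the map
\[
(\Sigma\by\Sigma)/\Gamma\to\Sigma/\Gamma\by\Sigma/\Gamma
\]
is bijective. For $s\in\Sigma$ and $\gamma\in\Gamma$, the pairs $(s,\gamma s)$ and $(s,s)$ thus lie in the same orbit, giving $\gamma s=s$. Hence $\Sigma=\Sigma/\Gamma$, which is the fibre of $\pi_0F(V)\to\pi_0F(X)$ over $x$.
\end{proof}

Let $\fX$ be an $\infty$-topos, and let $F\co\cT\to\fX$ preserve finite products and admissible pullbacks. As in \cite[Definition 3.1.4]{DAG5}, $F$ is a \emph{$\cT$-structure} if it sends coverings to effective epimorphisms. A morphism $F\to F'$ is \emph{local} if $F(V)\to F(X)\by_{F'(X)}F'(V)$ is an equivalence for all admissible $V\to X$. We write $\pi_0$ for $0$-truncation in $\fX$.

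\begin{theorem}\label{toposthm}
For any $\infty$-topos $\fX$, restriction to $\oT$ gives an equivalence from functors $F\co\cT\to\fX$ preserving finite products and admissible pullbacks to sheaves $\sA$ of Huber algebras on $\fX$. Moreover:
\begin{enumerate}
\item $F$ is a $\cT$-structure if and only if $\pi_0F$ is so, and a morphism $\alpha$ is local if and only if $\pi_0\alpha$ is so;
\item in the complex setting, $F$ is a $\cT$-structure if and only if the locus in $\fX$ where $1=0$ in $\sA$ is empty and, for every $\epsilon>0$, the subobjects $F(\{|t-c|<\epsilon\})$ for $c\in\Cx$ cover $\sA$.
\end{enumerate}
\end{theorem}
\begin{proof}
Objects of $\fX$ are the same as limit-preserving functors $\fX^{\mathrm{op}}\to\cS$. The functors $F$ are therefore just sheaves on $\fX$ with values in $\An$, and the equivalence follows from Theorem \ref{mainthm}.

Write $\fX$ as a left exact localisation of a presheaf $\infty$-topos. Sheafification preserves finite limits and $0$-truncation, so Lemma \ref{trunclemma} implies that $\pi_0F$ preserves finite products and admissible pullbacks, and that $F\to\pi_0F$ is local. Effective epimorphisms are detected on $\pi_0$, giving the first half of (1). For $\alpha\co F\to F'$, it also follows that $F(V)\to F(X)\by_{F'(X)}F'(V)$ is the base change of
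\[
\pi_0F(V)\to\pi_0F(X)\by_{\pi_0F'(X)}\pi_0F'(V)
\]
along the effective epimorphism $F(X)\to\pi_0F(X)$. Such base changes detect equivalences, giving the second half.

In (2), the locus where $1=0$ is $F(\emptyset)$, so the conditions are necessary. Conversely, assume that they hold, and take a covering $\{V_i\to X\}$ and a closed embedding $X\subset\Cx^N$. Taking products of the coverings of $\sA$ and pulling back, we see that $F(X)$ is covered by the objects $F(X\cap W)$, for $W$ a polydisc of radius $1$. For each $\epsilon$, the object $F(X\cap W)$ is in turn covered by the objects $F(X\cap W\cap W')$, for $W'$ a polydisc of radius $\epsilon$. Since $X\cap\overline{W}$ is compact, we can choose $\epsilon$ so that each $X\cap W\cap W'$ is either empty or lifts to some $V_i$. As $F(\emptyset)$ is initial, the objects $F(V_i)$ cover $F(X)$.
\end{proof}

\subsection{Derived analytic spaces}

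Derived analytic spaces are defined in \cite[Definition 12.3]{DAG9} and \cite[Definition 2.5]{PY} using the pregeometry $\cT_{\an}$ of all smooth analytic spaces. Restriction from $\cT_{\an}$ to $\cT$ is an equivalence on structures and local morphisms. In the complex setting, this is \cite[Remark 4.4.2]{DAG5}.

In the non-Archimedean setting, it follows similarly from \cite[Propositions 3.2.5 and 3.2.8]{DAG5}. The first of these allows us to replace the admissible morphisms with a smaller class, provided each admissible morphism is refined by a covering from that class. The second allows us to pass to a full subcategory whose objects cover all others, provided it is closed under products and under taking sources of admissible morphisms. We apply the two results first to separated \'etale morphisms and separated spaces, and then to affinoid \'etale morphisms and affinoid spaces.

Below, sheaves on a rigid analytic space are taken on its \'etale site. Sheaves on a complex analytic space are automatically hypersheaves, since the space is locally of finite covering dimension.

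\begin{corollary}\label{spacecor}
The $\infty$-category of derived $K$-analytic spaces whose truncation is an ordinary analytic space is equivalent to the $\infty$-category of pairs $(X,\sA)$, where
\begin{enumerate}
\item $X$ is a $K$-analytic space, and
\item $\sA$ is a hypersheaf of $\oT$-algebras on $X$, equipped with an isomorphism $\pi_0\sA\cong\sO_X^+$, such that $\pi_i\sA$ is a coherent $\sO_X$-module for each $i>0$.
\end{enumerate}
A morphism $(X,\sA)\to(Y,\sB)$ consists of an analytic map $h\co X\to Y$ and a morphism $h^{-1}\sB\to\sA$ inducing the pullback of functions on $\pi_0$.

We may equivalently take $\sA$ to be a hypersheaf of EFC-DGAs when $K=\Cx$, or of Tate DGAs when $K$ is non-Archimedean of characteristic $0$.
\end{corollary}
\begin{proof}
First, any such $\sA$ is a sheaf of Huber algebras. The fibre of $\vp\co\sA\to\sA$ has vanishing homotopy sheaves, so $\vp$ is a monomorphism by hypercompleteness. Divisibility of a section by $\vp$ can then be tested locally on $\pi_0\sA=\sO_X^+$, so the condition of Lemma \ref{Qlemma} holds.

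Ordinary analytic spaces embed fully faithfully in derived analytic spaces, by \cite[Theorem 12.8]{DAG9} and \cite[Theorem 4.11]{PY}. A derived space with truncation $X$ is a $\cT_{\an}$-structure $F$ on the hypercomplete $\infty$-topos of $X$, together with an isomorphism from $\pi_0F$ to the structure $\Hom(-,-)$ of $X$, such that the higher homotopy sheaves of the value of $F$ on the affine line are coherent. That value is $F(\bA)[\vp^{-1}]$, because the affine line is the increasing union of the subspaces $\vp^{-m}\bA$.

By Theorem \ref{toposthm}, the functor $F$ is equivalent to the sheaf $\sA=F|_{\oT}$ of Huber algebras, and the isomorphism on truncations is equivalent to an isomorphism $\pi_0\sA\cong\sO_X^+$. Given this isomorphism, part (1) of that theorem shows that $F$ is automatically a $\cT$-structure. It also shows that any morphism lying over an analytic map is automatically local. This gives the equivalence on objects and on mapping spaces.

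The final statement follows from \cite[Proposition 2.13]{Pri} and Theorem \ref{dgthm}.
\end{proof}

\end{document}
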